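\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kcut}{\textsc{$k$-Cut}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\rk}{\operatorname{rank}_+}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cost}{\operatorname{cost}}

\title{No Small LP Relaxation Beats Factor Two for Minimum $k$-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The LP relaxation of Naor and Rabani for minimum $k$-cut has
  integrality gap $2(1-1/n)$. Chekuri, Quanrud and Xu showed that
  Lagrangean relaxation and ideal tree packing give the same lower
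  bound as this LP. The evidence that the factor $2$ cannot be improved
  rests on the Small Set Expansion hypothesis.

  We prove, with no complexity assumption, that this factor is optimal
  among all LP relaxations of moderate size. Let $s=\min\{k,n-k\}$. For
  each $\eps>0$ there is a $\gamma>0$ such that, for large $s$, any LP
  relaxation with gap at most $2-\eps$ has at least $2^{s^\gamma}$
  inequalities, whatever auxiliary variables it uses. A relaxation of
  size $s^{O(1)}$ has gap at least $2-O(\log\log s/\log s)$. We also
  show that an exact formulation needs $\Omega(n^{k-1})$ inequalities
  for every fixed $k$. The main tool transfers local gap constructions
  to arbitrary LPs by relabeling a single instance. It adds no dummy
  variables, and so it respects the constraint on the number of parts.
\end{abstract}

\section{Introduction}
\label{sec:intro}
An instance of \kcut consists of an undirected graph on $n$ vertices,
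non-negative edge capacities $c$, and an integer $k\ge2$. A solution
partitions the vertices into $k$ non-empty parts and pays for the edges
that join different parts. For fixed $k$, random contraction finds an
optimum solution in $n^{k+o(1)}$ time \cite{GHLL}; see \cite{LV,Vaughn}
for recent faster algorithms. There is also an approximation scheme
that is fixed-parameter tractable in $k$ \cite{LSS}.

When $k$ is part of the input, no constant below $2$ has been achieved
in polynomial time since the $(2-2/k)$-approximation of Saran and
Vazirani \cite{SV}. Naor and Rabani \cite{NR} wrote an LP relaxation,
and Chekuri, Guha and Naor \cite{CGN} proved that its integrality gap
is $2(1-1/n)$. Chekuri, Quanrud and Xu \cite{CQX} gave a short proof of
this bound. They also showed that the Lagrangean bound of
\cite{Barahona,RS} equals the LP value and that Thorup's ideal tree
packing \cite{Thorup} yields an optimum dual solution. Manurangsi
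\cite{Manurangsi} ruled out a $(2-\eps)$-approximation under the Small
Set Expansion hypothesis \cite{RSt}, which remains unproved.

There is a well-developed theory of lower bounds that hold for all LPs
of a given size \cite{Yannakakis,BFPS}. For constraint satisfaction
problems (CSPs), Chan, Lee, Raghavendra and Steurer \cite{CLRS} and
Kothari, Meka and Raghavendra \cite{KMR} derive such bounds from
Sherali--Adams gaps. Reductions carry them over to problems such as
vertex cover \cite{BFPSv} and non-uniform sparsest cut \cite{BPR}.
Brown-Cohen and Raghavendra \cite{BCR} prove bounds for refuting random
CSPs, which are subexponential for predicates that support a pairwise
uniform distribution. We are not aware of an earlier bound of this kind
for \kcut.

\paragraph{Motivation and contributions:} By \cite{CQX}, several
approaches to \kcut stop at the factor $2$ because they all compute the
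same LP bound. We ask whether a different LP could do better. Write
$s=\min\{k,n-k\}$.

\begin{itemize}
\item For fixed $\eps>0$ and large $s$, every LP relaxation with gap at
  most $2-\eps$ has size at least $2^{s^\gamma}$, where
  $\gamma=\Omega(\eps^2/\log^3(2/\eps))$ (Theorem~\ref{thm:main}). This
  is our main result. It proves the conclusion of \cite{Manurangsi}
  unconditionally for linear programs.
\item Every LP relaxation of size $s^r$ has gap at least
  $2-O(r\log\log s/\log s)$ (Theorem~\ref{thm:poly}).
\item Every exact LP formulation has size at least
  $\binom{n-1}{k-1}/2^{k-1}-1$ (Theorem~\ref{thm:exact}). For fixed $k$
  this is within a factor $O(n)$ of the maximum number of minimum
  $k$-cuts in a connected graph \cite{GHLL}.
\end{itemize}

The lifting theorems of \cite{CLRS,KMR} do not give the first two
results directly. They hide a small hard instance among many unused
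variables. In \kcut an unused vertex is a component that costs nothing,
and the gap disappears. We instead use all relabelings of one instance.
We show that this suffices provided each variable of the Sherali--Adams
solution depends on only a few others.

The proof borrows several ideas. The passage from small-set expansion
to $k$-cuts follows \cite{Manurangsi}. The decomposition into dense
pieces comes from \cite{GLMWZ,KMR}. Applying it to a distribution over
instances, together with a truncated density and hypercontractivity,
follows \cite{BCR}. Sherali--Adams solutions on graphs of large girth
go back to \cite{dlVM,CMM}, and Lemma~\ref{lem:gauss} adapts the local
embeddings of Charikar, Makarychev and Makarychev \cite{CMM} so that
distant variables are exactly independent.

\paragraph{Organization:} Section~\ref{sec:prelim} defines the model.
Section~\ref{sec:exact} treats exact formulations and serves as a
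warm-up. Section~\ref{sec:lift} proves the relabeling theorem.
Section~\ref{sec:instances} constructs the instances and their local
solutions. Section~\ref{sec:gap} combines these to prove the gap
theorems.

\section{Preliminaries}
\label{sec:prelim}
We view an instance as a vector $c\ge0$ on the edges of the complete
graph $K_n$. For a partition $\cP$ of the vertices, $\mathbf 1_\cP$ is
the incidence vector of the edges joining different parts, and
$c(\cP)=c\cdot\mathbf 1_\cP$. Let $\lambda_k(c)$ be the minimum of
$c(\cP)$ over partitions with $k$ parts. Allowing more than $k$ parts
does not change this minimum.

An \emph{LP relaxation} for the pair $(n,k)$ is a system of linear
equations and inequalities, in edge variables and any number of
auxiliary variables, whose projection $Q$ to the edge variables
contains $\mathbf 1_\cP$ for every $\cP$ with $k$ parts. Its
\emph{size} is the number of inequalities. It has \emph{gap} at most
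$\rho$ if $c\cdot x\ge\lambda_k(c)/\rho$ for all $c\ge0$ and all
$x\in Q$. It is \emph{exact} if its gap is $1$. The system may depend
on $n$ and $k$ in any way, but not on $c$.

The Naor--Rabani relaxation asks that $0\le x\le1$ and that every
spanning tree have $x$-weight at least $k-1$. Dualizing Martin's
formulation of minimum spanning trees \cite{Martin} expresses it with
polynomial size.

The \emph{non-negative rank} $\rk(M)$ is the least number of
non-negative rank-one matrices that sum to $M$. The next lemma is
standard \cite{Yannakakis,BFPS}.

\begin{lemma}
  \label{lem:factor}
  Suppose there is a relaxation of size $R$ and gap at most $\rho$.
  Take any family of instances $c$, with numbers
  $A_c\le\lambda_k(c)/\rho$, and any family of partitions $\cP$ with
  $k$ parts. The matrix with entries $c(\cP)-A_c$ has non-negative rank
  at most $R+1$.
\end{lemma}
\begin{proof}
  By LP duality, on the feasible region $c\cdot x-A_c$ is a
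  non-negative combination of the constant $1$ and the slacks of the
  $R$ inequalities. The coefficients depend only on $c$. Evaluate this
  identity at a fixed feasible point above each $\mathbf 1_\cP$.
\end{proof}

Throughout, $V=\{1,\dots,N\}$, $\Sigma=\mathbb F_2^b$ and $q=2^b\ge4$.
For $a,z\in\Sigma^V$ let $\chi_a(z)=(-1)^{\sum_v\langle a_v,z_v\rangle}$.
The support of $a$ is $\{v:a_v\ne0\}$, and $|a|$ is its size.
Expectations, norms and densities refer to the uniform measure unless
another is named. We use Bonami's hypercontractive inequality; see
\cite[Chapter~9]{ODonnell}.

\begin{theorem}[Bonami]
  \label{thm:bonami}
  If $F$ is a linear combination of characters $\chi_a$ with $|a|\le j$
  and $p\ge2$, then $\|F\|_p\le(p-1)^{bj/2}\|F\|_2$.
\end{theorem}

\section{Exact formulations for \kcut}
\label{sec:exact}
A $k$-cut that isolates $k-1$ vertices pays the sum of their degrees
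minus the capacity of the edges among them. This is the observation
behind the $W[1]$-hardness proof in \cite{Downey}. We combine it with
the following bound.

\begin{theorem}[Kaibel and Weltge \cite{KW}]
  \label{thm:kw}
  Let $\mathcal X,\mathcal Y$ be families of subsets of an $r$-element
  set with $|X\cap Y|\neq1$ for all $(X,Y)\in\mathcal X\times\mathcal Y$.
  Then at most $2^r$ of these pairs are disjoint.
\end{theorem}

\begin{theorem}
  \label{thm:exact}
  For $2\le k\le n$, an exact relaxation has size at least
  $\binom{n-1}{k-1}/2^{k-1}-1$.
\end{theorem}
\begin{proof}
  Let $m=k-1$ and $W=n^2$. Fix a vertex $o$ and let $U$ be the set of
  the other vertices. For $Y\subseteq U$ define $c_Y$ as follows. Put a
  unit edge between each vertex of $Y$ and each vertex of
  $U\setminus Y$. Choose the capacities of the edges at $o$ so that
  vertices of $Y$ have capacitated degree $W+m-2$ and vertices of
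  $U\setminus Y$ have capacitated degree $W$. Each edge at $o$ then has
  capacity at least $W-n$.

  Consider the $k$-cut that isolates the vertices of an $m$-element set
  $X\subseteq U$, and let $p=|X\cap Y|$. It costs
  \[ mW+(m-2)p-p(m-p)=mW-1+(p-1)^2. \]
  Every other partition with $k$ parts separates at least $m+1$
  vertices from $o$, and costs at least $(m+1)(W-n)\ge mW$. Hence
  $\lambda_k(c_Y)\ge mW-1$.

  By Lemma~\ref{lem:factor}, an exact relaxation of size $R$ writes the
  matrix $(|X\cap Y|-1)^2$ as a sum of $R+1$ non-negative rank-one
  matrices. By Theorem~\ref{thm:kw}, each of them is positive on at
  most $2^{n-1}$ disjoint pairs. Together they must be positive on all
  $\binom{n-1}{m}2^{n-1-m}$ disjoint pairs.
\end{proof}

\section{From local distributions to arbitrary LPs}
\label{sec:lift}
We work with Sherali--Adams solutions that have an additional
independence property.

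\begin{definition}
  Let $D\ge2$ and $B\ge1$. A \emph{$(D,B)$-local distribution} $\mu$
  consists of a distribution $\mu_S$ on $\Sigma^S$ for each
  $S\subseteq V$ with $|S|\le D$, and a loopless graph $\Gamma$ on $V$
  of maximum degree at most $B$, such that:
  \begin{enumerate}
  \item if $T\subseteq S$, the marginal of $\mu_S$ on $T$ is $\mu_T$;
  \item if $v\in S$ has no $\Gamma$-neighbor in $S$, then under $\mu_S$
    the coordinate $z_v$ is uniform and independent of $z_{S-v}$.
  \end{enumerate}
\end{definition}

If $a$ has support $S$ and $|S|\le D$, put $\hat\mu(a)=\E_{\mu_S}\chi_a$.
Define
\[ h=\sum_{|a|\le D}\hat\mu(a)\chi_a, \qquad \pE f=\E[hf]. \]
When $f$ depends only on the coordinates in a set $S$ of size at most
$D$, expanding $f$ in characters shows that $\pE f=\E_{\mu_S}f$.

A \emph{relabeling} is a pair $y=(\pi,\sigma)$, where $\pi$ is a
permutation of $V$ and $\sigma\in\Sigma^V$. We write
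$y_v=(\pi(v),\sigma_v)$. For $x\in\Sigma^V$ define $z(y,x)\in\Sigma^V$
by $z(y,x)_v=x_{\pi(v)}+\sigma_v$. This vector is uniform whenever one
of $x,y$ is fixed and the other is uniform. For a function $f$ on
$\Sigma^V$ let $M_f$ be the matrix with entries $M_f(y,x)=f(z(y,x))$.

\begin{theorem}
  \label{thm:lift}
  Let $\mu$ be a $(D,B)$-local distribution. Put
  $\ell=\lceil D\log_2N\rceil$ and $K=3DBq\ell^b$, and assume that
  $K\le N^{1/200}$. If $f:\Sigma^V\to[0,1]$ and $\rk(M_f)\le N^{D/100}$,
  then $\pE f\ge-6N^{-1/200}$.
\end{theorem}

We keep these assumptions for the rest of the section and write
$\zeta=N^{-1/200}$. Note that $\zeta\le1/K\le1/12$.

\subsection{The contribution of a dense distribution}
Given $J\subseteq V$, call a set $T\subseteq V\setminus J$ \emph{linked}
if each of its vertices has a $\Gamma$-neighbor in $T\cup J$.

\begin{lemma}
  \label{lem:count}
  If $|J|\le D$ and $j\le D$, there are at most $N^{j/2}(2DB)^j$ linked
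  sets of size $j$.
\end{lemma}
\begin{proof}
  Let $T$ be linked. At most $j/2$ components of $\Gamma[T]$ have two or
  more vertices, and each remaining component is a single vertex with a
  neighbor in $J$. List one vertex from each component of the first
  kind. The list can be extended to all of $T$ so that each further
  vertex has a neighbor in $J$ or earlier in the list. There are at most
  $N$ choices for each of the first $\lfloor j/2\rfloor$ entries and at
  most $2DB$ for each later entry.
\end{proof}

Call a distribution $P$ on relabelings \emph{dense} if its density is
at most $2^\ell$ and there is a set $J$ with $|J|\le3D/4$ such that
$y_J$ is constant under $P$ and
\begin{equation}
  \label{eq:dense}
  P(y_T=w)\le N^{-0.6|T|}
  \qquad\text{for all $T\subseteq V\setminus J$ and all $w$.}
\end{equation}

\begin{lemma}
  \label{lem:dense}
  Let $P$ be dense and let $\phi(x)=\E_{y\sim P}\,h(z(y,x))$. For every
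  density $r\le2^\ell$ on $\Sigma^V$ we have $\E[r\phi]\ge-5\zeta$.
\end{lemma}
\begin{proof}
  Group the characters of $h$ according to their restriction to
  $V\setminus J$. This gives $h(z)=\sum_a h_a(z_J)\chi_a(z)$, where $a$
  is supported outside $J$, $|a|\le D$, and
  \[ h_a(\alpha)=\sum_{a'\in\Sigma^J,\ |a'|\le D-|a|}
     \hat\mu(a+a')\chi_{a'}(\alpha). \]
  Let $T$ be the support of $a$. By the independence property, $h_a=0$
  unless $T$ is linked. We always have $|h_a|\le q^D$. If $|a|\le D/4$
  then every $a'\in\Sigma^J$ appears in the sum, and so
  \[ h_a(\alpha)=q^{|J|}\,\E_{z\sim\mu_{J\cup T}}
     \bigl[\chi_a(z)\mathbf 1\{z_J=\alpha\}\bigr]. \]
  In particular $h_0$ is a density, and $|h_a|\le h_0$ for such $a$. Put
  $m_j(\alpha)=h_0(\alpha)$ for $j\le D/4$ and $m_j(\alpha)=q^D$ for
  larger $j$. Then $|h_a|\le m_{|a|}$ in all cases.

  Since $y_J$ is constant, $\alpha=z(y,x)_J$ is a fixed bijective
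  function of $x_{\pi(J)}$. Let $x'$ denote the other coordinates of
  $x$. We can write $\phi=h_0(\alpha)+\sum_{j=1}^D\phi_j(\alpha,x')$,
  where
  \[ \phi_j(\alpha,x')=\E_{(\pi,\sigma)\sim P}\sum_{|a|=j}
     h_a(\alpha)\chi_a(\sigma)\chi_{a\circ\pi^{-1}}(x'). \]

  We bound the norm of $\phi_j$ for fixed $\alpha$. Let
  $\beta_\pi(a)=\E_P[\chi_a(\sigma)\mid\pi]$. Suppose $\bar a$ has
  support $U\subseteq V\setminus\pi(J)$ of size $j$. The coefficient of
  $\chi_{\bar a}(x')$ in $\phi_j$ is
  $\E_P[h_{\bar a\circ\pi}(\alpha)\beta_\pi(\bar a\circ\pi)]$. By
  Cauchy--Schwarz its square is at most
  \[ m_j(\alpha)^2\cdot P(\pi^{-1}(U)\text{ is linked})\cdot
     \E_P\,\beta_\pi(\bar a\circ\pi)^2. \]
  For a given $T$ there are $j!\,q^j$ values of $y_T$ with $\pi(T)=U$.
  Thus Lemma~\ref{lem:count} and \eqref{eq:dense} give
  \[ P(\pi^{-1}(U)\text{ is linked})\le(2D^2Bq)^jN^{-j/10}. \]
  Let $W_\pi=\sum_{|a|=j}\beta_\pi(a)^2$. Summing over $\bar a$ yields
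  \begin{equation}
    \label{eq:two-norm}
    \|\phi_j(\alpha,\cdot)\|_2^2\le
    m_j(\alpha)^2(2D^2Bq)^jN^{-j/10}\,\E_PW_\pi .
  \end{equation}
  To bound the last factor, let
  $F(\pi,\sigma)=W_\pi^{-1/2}\sum_{|a|=j}\beta_\pi(a)\chi_a(\sigma)$.
  Take $F=0$ if $W_\pi=0$ or if $\pi$ has probability zero. Then
  $\E_P[F\mid\pi]=W_\pi^{1/2}$, and $\|F(\pi,\cdot)\|_2\le1$ for every
  $\pi$. The density bound on $P$ and Theorem~\ref{thm:bonami} imply
  \[ \E_PW_\pi\le\E_PF^2\le(\E_P|F|^\ell)^{2/\ell}
     \le(2^\ell\,\E|F|^\ell)^{2/\ell}\le4\ell^{bj}. \]
  Substitute this in \eqref{eq:two-norm} and apply
  Theorem~\ref{thm:bonami} again, now in the variables $x'$:
  \begin{equation}
    \label{eq:decay}
    \|\phi_j(\alpha,\cdot)\|_\ell
    \le m_j(\alpha)\cdot2(2D^2Bq)^{j/2}\ell^{bj}N^{-j/20}
    \le m_j(\alpha)(KN^{-1/20})^j\le m_j(\alpha)\zeta^{9j}.
  \end{equation}

  Let $\phi_{\rm lo}$ be the sum of $\phi_j$ over $1\le j\le D/4$, and
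  $\phi_{\rm hi}$ the sum over $j>D/4$. From \eqref{eq:decay} and
  $q\le1/\zeta$ we get
  \[ \|\phi_{\rm lo}(\alpha,\cdot)\|_\ell\le2\zeta^9h_0(\alpha),\qquad
     \|\phi_{\rm hi}\|_\ell\le2q^D\zeta^{9D/4}\le2\zeta . \]
  Where $h_0=0$ we have $\phi_{\rm lo}=0$. Elsewhere
  $h_0+\phi_{\rm lo}\ge-|\phi_{\rm lo}|^\ell/h_0^{\ell-1}$, because the
  left side is negative only if $|\phi_{\rm lo}|>h_0$. Since $h_0$ has
  mean one,
  \[ \E[r(h_0+\phi_{\rm lo})]\ge-2^\ell(2\zeta^9)^\ell\ge-\zeta . \]
  Finally, since $r$ is a density,
  $\E[r|\phi_{\rm hi}|]\le(\E[r|\phi_{\rm hi}|^\ell])^{1/\ell}
  \le2\|\phi_{\rm hi}\|_\ell\le4\zeta$.
\end{proof}

\subsection{Decomposing a factorization}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
  Write $M_f(y,x)=\sum_{i=1}^Rp_i(y)r_i(x)$, where $R\le N^{D/100}$,
  $p_i\ge0$, and each $r_i$ is a density. Averaging over $x$ shows that
  $\sum_ip_i\le1$. Averaging over $y$ shows that $(\E p_i)\,r_i\le1$.

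  Let $\tau=N^{-0.3D}$. We split each $p_i$ into pieces. Start with
  $p=p_i$ and repeat the following while $\E p\ge\tau$. Let $P'$ be the
  distribution proportional to $p$. Choose an inclusion-maximal set $J$
  for which some $w$ satisfies $P'(y_J=w)\ge N^{-0.6|J|}$; the empty
  set has this property. Remove the piece $p\cdot\mathbf 1\{y_J=w\}$
  from $p$. The support of $p$ shrinks at each step, so the process
  ends.

  We check that the distribution proportional to a piece is dense.
  Inequality \eqref{eq:dense} follows from the maximality of $J$. Since
  $N(N-1)\cdots(N-j+1)\ge(N/e)^j$ and $q\ge4$, the event $y_J=w$ has
  uniform probability at most $N^{-|J|}$. The density of $P'$ is at most
  $1/\tau$. Hence $N^{-0.6|J|}\le N^{0.3D-|J|}$, that is, $|J|\le3D/4$.
  The piece is bounded by $1$ and has mean at least
  $\tau N^{-0.6|J|}\ge N^{-D}$. Its normalized density is therefore at
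  most $2^\ell$.

  If $p_i$ has a piece, then $r_i\le1/\tau\le2^\ell$ and
  Lemma~\ref{lem:dense} applies. The means of all the pieces sum to at
  most $1$. So the pieces together contribute at least $-5\zeta$ to
  \[ \pE f=\E_{y,x}\bigl[h(z(y,x))M_f(y,x)\bigr]. \]

  What remains of $M_f$ is a function $g(y,x)$ with $0\le g\le1$ and
  $\E g\le R\tau\le N^{-0.29D}$. Lemma~\ref{lem:count} with
  $J=\emptyset$ gives $\|h\|_2^2\le2(2DBq)^DN^{D/2}$. By
  Theorem~\ref{thm:bonami},
  \[ \|h\|_{10}\le3^{bD}\|h\|_2\le K^DN^{D/4}\le N^{0.255D}. \]
  H\"older's inequality bounds the absolute contribution of $g$ by
  $(\E g)^{0.9}\|h\|_{10}\le N^{-0.006D}\le\zeta$.
\end{proof}

\section{Gap instances for \kcut}
\label{sec:instances}
Set
\[ d=q^3,\qquad\Delta=d+q^2,\qquad
   L=\Bigl\lfloor\frac{\log N}{1000\log\Delta}\Bigr\rfloor, \]
and assume $L\ge1$. A \emph{constraint} is an equation $z_u+z_v=t$ with
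$u\ne v$ in $V$ and $t\in\Sigma$. We regard a set $H$ of constraints as
a multigraph on $V$. Its \emph{lift} is the graph on $V\times\Sigma$ in
which each constraint contributes the $q$ edges
$\{(u,\omega),(v,\omega+t)\}$, $\omega\in\Sigma$.

\begin{lemma}
  \label{lem:graph}
  There is a set $H$ of at least $(1-4/q)dN/2$ constraints, with maximum
  degree at most $\Delta$ and no cycle of length at most $2L+2$, such
  that every set of at most $2N$ vertices of the lift spans at most
  $12dN/q$ edges.
\end{lemma}
\begin{proof}
  Sample each possible constraint independently with probability
  $d/(qN)$. Fix a set $S$ of at most $2N$ vertices of the lift, and let
  $e(S)$ be the number of edges it spans. Then $e(S)/q$ is a sum of
  independent $[0,1]$-valued variables with total mean at most
  $2dN/q^2=2qN$. By the Chernoff bound it exceeds $12qN$ with
  probability at most $2^{-12qN}$. There are at most $2^{qN}$ sets $S$,
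  so the last property fails with probability at most $2^{-11qN}$.

  Delete each sampled constraint that lies on a cycle of length at most
  $2L+2$ (parallel constraints form a cycle of length two) or that has
  an endpoint in at least $\Delta$ other sampled constraints. Condition
  on a given constraint being sampled. The first event has probability
  at most $\sum_{i=1}^{2L+1}d^i/N\le1/q$. By Chebyshev's inequality the
  second has probability at most $2d/q^4=2/q$. So the expected number of
  survivors is at least $(1-3/q)d(N-1)/2$. Their number never exceeds
  $dN$. Hence some outcome has the last property and has at least
  $(1-3/q)d(N-1)/2-2^{-11qN}dN\ge(1-4/q)dN/2$ survivors.
\end{proof}

Fix such an $H$. Let $G$ consist of its lift, with unit capacities, and
one more vertex $o$. Join $(v,\omega)$ to $o$ by an edge of capacity
$\Delta-\deg_H(v)$. Every vertex other than $o$ now has capacitated
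degree $\Delta$.

\begin{lemma}
  \label{lem:sound}
  $\lambda_{N+1}(G)\ge(1-25/q)dN$.
\end{lemma}
\begin{proof}
  In a partition with $N+1$ parts, $N$ parts avoid $o$, and fewer than
  $q$ of these have more than $N$ vertices. Collect the others one at a
  time until their union $S$ has at least $N-q$ vertices. Then
  $|S|\le2N$. All edges leaving $S$ are cut, and their capacity is
  \[ \Delta|S|-2e(S)\ge d(N-q)-24dN/q\ge(1-25/q)dN. \qedhere \]
\end{proof}

Each $z\in\Sigma^V$ gives a partition of $G$ with $N+1$ parts, in which
the vertices $(v,z_v)$ are singletons. Its capacity is
\begin{equation}
  \label{eq:cost}
  \cost(z)=\Delta N-\#\{\text{constraints of $H$ satisfied by }z\}.
\end{equation}
If $z$ satisfied almost all constraints, this would be about half the
bound in Lemma~\ref{lem:sound}. We give two local distributions that
behave as though such a $z$ existed.

In both, $\Gamma$ joins the pairs at distance at most $L$ in $H$, so we
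may take $B=2\Delta^L\le2N^{1/1000}$. Such a pair $u,v$ is joined by a
unique path of length at most $L$, which we call its \emph{short path}.
Let $t(u,v)$ be the sum of the right-hand sides along this path.

\subsection{A local distribution from Gaussian vectors}
\begin{lemma}
  \label{lem:gauss}
  Let $0<\xi<1$ and $D\ge2$ satisfy $2D^3Le^{-\xi L}\le\xi$. There is a
  $(D,B)$-local distribution that violates each constraint of $H$ with
  probability at most $b\sqrt\xi$.
\end{lemma}
\begin{proof}
  For each bit position $i\le b$ define a matrix $C_i$ on $V\times V$ by
  \[ C_i(u,v)=(-1)^{t(u,v)_i}(1-\xi)^{\operatorname{dist}(u,v)} \]
  if $\operatorname{dist}(u,v)\le L$, and $C_i(u,v)=0$ otherwise. We
  claim that the restriction of $C_i+\xi I$ to any set $S$ of at most
  $D$ vertices is positive semidefinite.

  Let $H_S$ be the union of $S$ and the short paths between its
  vertices. It has at most $D^2L$ vertices. Keep each edge of $H_S$
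  independently with probability $1-\xi$. In each resulting component
  choose a spanning tree, give one vertex an independent uniform sign,
  and propagate signs along the tree, multiplying by $(-1)^{t_i}$ across
  a constraint with right-hand side $t$. Let $Y_v$ be the sign of $v$.

  Fix $u\in S$. By the girth bound, distinct paths of length $L+1$ from
  $u$ have distinct endpoints. So the probability that any such path is
  kept is at most $D^2Le^{-\xi L}$. Suppose none is kept. A vertex
  $v\in S$ is then in the component of $u$ exactly when the pair has a
  short path and that path is kept. In this case
  $Y_uY_v=(-1)^{t(u,v)_i}$, and otherwise $Y_uY_v$ has conditional mean
  zero. It follows that
  $|\E[Y_uY_v]-C_i(u,v)|\le2D^2Le^{-\xi L}$ for all $u,v\in S$. The two
  matrices differ by at most $\xi$ in operator norm. The matrix
  $(\E[Y_uY_v])$ is positive semidefinite, which proves the claim.

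  To sample from $\mu_S$, draw independent centered Gaussian vectors on
  $S$ with covariances $C_i+\xi I$, $i\le b$. Let bit $i$ of $z_v$ be
  $1$ if entry $v$ of the $i$th vector is negative. The covariances do
  not depend on $S$, so these distributions are consistent. A vertex
  with no $\Gamma$-neighbor in $S$ has zero covariance with the others,
  so its label is uniform and independent of theirs. On a constraint,
  each correlation has the required sign and has absolute value
  $(1-\xi)/(1+\xi)\ge1-2\xi$. Each of the $b$ bit equations therefore
  fails with probability at most $\arccos(1-2\xi)/\pi\le\sqrt\xi$.
\end{proof}

\subsection{A local distribution from random clusters}
For small $D$ the square root can be avoided.

\begin{lemma}
  \label{lem:poisson}
  For every $D\ge2$ there is a $(D,B)$-local distribution that violates
  each constraint of $H$ with probability at most $4D/L$.
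\end{lemma}
\begin{proof}
  For non-empty $T\subseteq V$, let $\len(T)$ be the least number of
  edges in a connected subgraph of $H$ containing $T$, or $\infty$ if
  there is none. Put $\kappa(T)=\max\{0,1-\len(T)/L\}^{2D}$. For
  $|S|\le D$ and non-empty $A\subseteq S$ define
  \[ w_S(A)=\sum_{A\subseteq T\subseteq S}(-1)^{|T\setminus A|}\kappa(T). \]
  By M\"obius inversion these are the unique numbers satisfying
  \begin{equation}
    \label{eq:mobius}
    \sum_{T\subseteq A\subseteq S}w_S(A)=\kappa(T)
    \qquad\text{for all non-empty }T\subseteq S.
  \end{equation}

  We first show that $w_S(A)\ge0$. Fix $u\in A$. The ball of radius $L$
  around $u$ induces a tree. Take the subtree spanned by the vertices of
  $S$ in this ball, and break it at those vertices and at its branch
  points. This gives fewer than $2D$ segments, of lengths
  $l_1,l_2,\dots$. Let $(X_0,\dots,X_{2D})$ be uniform on the simplex
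  $\{X\ge0:\sum_iX_i=1\}$, and keep segment $i$ if $X_i>l_i/L$. All the
  segments in a given set $I$ are kept with probability
  $\max\{0,1-\sum_{i\in I}l_i/L\}^{2D}$. Let $Z$ be the set of vertices
  of $S$ joined to $u$ by kept segments. A connected subgraph that
  contains $u$ and has at most $L$ edges lies in the ball. Hence
  $\Pr[T\subseteq Z]=\kappa(T)$ whenever $u\in T\subseteq S$.
  Inclusion--exclusion now gives $w_S(A)=\Pr[Z=A]\ge0$.

  If $w_S(A)>0$ then $\kappa(A)>0$, so $A$ lies in a tree with fewer
  than $L$ edges. Thus exactly $q$ labelings $\omega\in\Sigma^A$ satisfy
  $\omega_u+\omega_v=t(u,v)$ for all $u,v\in A$, and each is determined
  by its value at any one vertex. Let each such pair $(A,\omega)$ arrive
  according to an independent Poisson process of rate $w_S(A)/q$. To
  sample from $\mu_S$, set $z_v=\omega_v$ for the first arrival with
  $v\in A$.

  Restrict the arrivals to a subset $S'\subseteq S$ and discard those
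  that become empty. By the uniqueness in \eqref{eq:mobius}, the result
  is the process for $S'$. This proves consistency. A vertex with no
  $\Gamma$-neighbor in $S$ occurs only in singleton arrivals, so its
  label is uniform and independent of the rest. For a constraint on
  $u,v$ let $\kappa=\kappa(\{u,v\})\ge1-2D/L$. The first arrival that
  contains $u$ or $v$ contains both with probability
  $\kappa/(2-\kappa)\ge2\kappa-1\ge1-4D/L$, and then the constraint
  holds.
\end{proof}

\section{The integrality gap of small LPs for \kcut}
\label{sec:gap}
Let $s=\min\{k,n-k\}$ be larger than a suitable absolute constant, and
let $1/\log s\le\eps<1$. Let $q=2^b$ be the power of two in
$[250/\eps,500/\eps)$ and let $N=\lfloor s/q\rfloor$. With the notation
of Section~\ref{sec:instances},
\[ N\ge\sqrt s,\qquad b=\Theta(\log(2/\eps))=O(\log\log s),\qquad
   L=\Theta\Bigl(\frac{\log s}{\log(2/\eps)}\Bigr). \]

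\begin{lemma}
  \label{lem:combine}
  Suppose that $D^{b+1}\le N^{1/500}$ and that some $(D,B)$-local
  distribution violates each constraint of $H$ with probability at most
  $\eps/10$. If a relaxation for $(n,k)$ has size $R$ and gap at most
  $2-\eps$, then $R+1>N^{D/100}$.
\end{lemma}
\begin{proof}
  We first pad $G$. Add $k-N-1$ isolated vertices, which brings the
  number of vertices to $k+(q-1)N\le n$. Add further vertices until
  there are $n$, and join each of them to $o$ by an edge of capacity
  $\Delta N$. A partition with $k$ parts either cuts one of these edges
  or splits $G$ into at least $N+1$ parts. By Lemma~\ref{lem:sound} the
  padded graph has $\lambda_k\ge(1-25/q)dN$.

  For a relabeling $y=(\pi,\sigma)$, let $c_y$ be the copy of the padded
  graph in which $(v,\omega)$ is renamed $(\pi(v),\omega+\sigma_v)$. For
  $x\in\Sigma^V$, let $\cP_x$ have as singletons the $k-N-1$ added
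  isolated vertices and the $N$ vertices $(v,x_v)$, with all other
  vertices in one part. Then $\cP_x$ has $k$ parts and
  $c_y(\cP_x)=\cost(z(y,x))$. Put
  \[ A=\frac{(1-25/q)dN}{2-\eps},\qquad
     f(z)=\frac{\cost(z)-A}{\Delta N}. \]
  We have $0\le f\le1$, and Lemma~\ref{lem:factor} gives
  $\rk(M_f)\le R+1$.

  By \eqref{eq:cost} and Lemma~\ref{lem:graph},
  \[ \pE\cost\le\Delta N-\Bigl(1-\frac4q\Bigr)\Bigl(1-\frac\eps{10}\Bigr)
     \frac{dN}2\le\Bigl(\frac12+\frac3q+\frac\eps{20}\Bigr)dN. \]
  On the other hand $A\ge(1/2+\eps/4-25/q)dN$. Since $\Delta\le2d$,
  \[ \pE f\le\Bigl(\frac{28}q-\frac\eps5\Bigr)\frac d\Delta
     \le-\frac\eps{25}<-6N^{-1/200}. \]
  Both $q$ and $(2\log_2N)^b$ are at most $\exp(O((\log\log s)^2))$.
  Therefore
  \[ K\le3Bq\,D^{b+1}(2\log_2N)^b\le N^{0.003+o(1)}\le N^{1/200}, \]
  and Theorem~\ref{thm:lift} shows that $\rk(M_f)>N^{D/100}$.
\end{proof}

\begin{theorem}
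  \label{thm:main}
  There is an absolute constant $c_0>0$ with the following property. Let
  $0<\eps<1$ and $\gamma=c_0\eps^2/\log^3(2/\eps)$. If $s=\min\{k,n-k\}$
  is large enough in terms of $\eps$, then every LP relaxation of \kcut
  on $n$ vertices with gap at most $2-\eps$ has size at least
  $2^{s^\gamma}$.
\end{theorem}
\begin{proof}
  Take $\xi=(\eps/(10b))^2$ and $D=\lfloor e^{\xi L/4}\rfloor$. For
  large $s$ we have $D\ge2$ and
  $2D^3Le^{-\xi L}\le2Le^{-\xi L/4}\le\xi$. Lemma~\ref{lem:gauss} gives
  a local distribution with violation probability at most $\eps/10$.
  Also $D^{b+1}\le e^L\le N^{1/1000}$, so Lemma~\ref{lem:combine}
  applies. Finally, $\xi L=\Omega(\eps^2\log s/\log^3(2/\eps))$, and
  hence $D\ge s^\gamma$ for a suitable $c_0$.
\end{proof}

\begin{theorem}
  \label{thm:poly}
  There is an absolute constant $C$ such that, for all sufficiently
  large $s=\min\{k,n-k\}$ and all $r\ge1$, every LP relaxation of \kcut
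  on $n$ vertices of size at most $s^r$ has gap at least
  $2-Cr\log\log s/\log s$.
\end{theorem}
\begin{proof}
  Let $\eps=Cr\log\log s/\log s$. We may assume $\eps<1$. Take
  $D=\lceil400r\rceil$. Since $L=\Omega(\log s/\log\log s)$, we have
  $4D/L\le\eps/10$ when $C$ is large enough. Since $D=O(\log s)$, we
  also have $D^{b+1}\le N^{1/500}$. By Lemmas~\ref{lem:poisson}
  and~\ref{lem:combine}, a relaxation of size $R$ and gap at most
  $2-\eps$ has $R+1>N^{4r}\ge s^{2r}$. Thus $R>s^r$.
\end{proof}

\paragraph{Implications and limits of the lower bound:} Suppose $k$ and
$n-k$ are both $n^{\Omega(1)}$. The Naor--Rabani relaxation has
polynomial size and gap less than $2$. By Theorem~\ref{thm:poly}, no
polynomial-size LP improves its gap by more than $O(\log\log n/\log n)$.
By Theorem~\ref{thm:main}, a constant improvement requires size
$2^{n^{\Omega(1)}}$. In particular, any lift-and-project hierarchy whose
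$r$th level is an LP of size $n^{O(r)}$ needs $n^{\Omega(1)}$ levels to
achieve one. The proofs use the relaxation only through
Lemma~\ref{lem:factor}, so they also cover the general linearizations of
\cite{CLRS,KMR}.

These results concern linear programs only. They give no bound for
semidefinite programs, and they leave open whether a
$(2-\eps)$-approximation for \kcut is NP-hard. We do not claim that the
dependence of $\gamma$ on $\eps$ is the best possible.

\end{document}
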